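\documentclass[10pt,a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{{\bf Quasilinear elliptic equations in $\RN$:\\ the optimal range of exponents\\ via a phase-plane area estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
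\maketitle

\begin{abstract}
We study radial solutions, vanishing at infinity, of
\[
-\n\cdot\left[\phi'(|\n u|^2)\n u\right]+|u|^{\alpha-2}u=|u|^{s-2}u\quad\hbox{in }\RN,\ N\ge2,
\]
where $\phi(t^2)$ is strictly convex and comparable with $\min\{t^p,t^q\}$, $1<p<q$. We show that a nontrivial finite energy solution exists for all such $\phi$ if and only if $\alpha<s<p^*$ or $q^*<s<\alpha$. In these ranges there is a non-negative solution, and also a solution with any prescribed number of nodes. The existence part follows from a Berestycki--Lions theorem for an arbitrary strictly convex superlinear Lagrangian. The nonlinearity is only continuous, need not be odd, and has to be subcritical, in the optimal Orlicz--Sobolev sense, only along sequences.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eqg}
-\n\cdot\left[\phi'(|\n u|^2)\n u\right]=g(u)\qquad\hbox{in }\RN,\ N\ge2,
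\end{equation}
and especially the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{
\begin{array}{l}
-\n\cdot\left[\phi'(|\n u|^2)\n u\right]+|u|^{\alpha-2}u=|u|^{s-2}u,\qquad x\in\RN,\\
u(x)\to0,\quad\hbox{as }|x|\to\infty,
\end{array}
\right.
\end{equation}
when the Lagrangian $\Phi(t)=\frac12\phi(t^2)$ grows like $|t|^q$ near zero and like $|t|^p$ at infinity, with $1<p<q$.

Azzollini, d'Avenia and Pomponio \cite{ADP} found a nontrivial non-negative radial solution of \eqref{P}, and infinitely many radial solutions, assuming that $\Phi$ is strictly convex, that
\begin{equation}\label{old}
q<\min\{N,p^*\},\qquad 1<\alpha\le p^*q'/p',\qquad \max\{q,\alpha\}<s<p^*,
\end{equation}
and that
\begin{equation}\label{AR}
t\Phi'(t)\le s\mu\,\Phi(t)\quad\hbox{for all $t\ge0$ and some $\mu\in(0,1)$.}
\end{equation}
Azzollini later considered more general right-hand sides \cite{Az1} and minimum action solutions \cite{Az2}. Yang \cite{Y} obtained nodal solutions, for $q<N$ and $q\le\alpha\le p^*q'/p'$. Related equations in Orlicz--Sobolev spaces are treated in \cite{AFS,AC}.

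For the Laplacian, the reference result is that of Berestycki and Lions \cite{BL}. Its counterpart for the Born--Infeld operator is in \cite{MP,BIMM}. In \cite{BL,BIMM} infinitely many solutions are found for odd $g$, without prescribing the number of nodes. Shooting gives non-negative solutions of quasilinear equations \cite{FLS,GST}, and solutions with a given number of nodes \cite{JK,MTW,CDGM}, at the price of more structure. For instance, Cort\'azar, Dolbeault, Garc\'{\i}a-Huidobro and Man\'asevich \cite{CDGM} treat the (weighted) $p$-Laplacian when $g$ is locally Lipschitz away from $0$, its primitive has exactly one zero on each half-line, and a subcriticality condition of Pohozaev type holds.

Our purpose is to find exactly which exponents are admissible in \eqref{P}, and to obtain solutions of \eqref{eqg} with any number of nodes under hypotheses of Berestycki--Lions type alone. We use no function space. The solutions of the radial equation which are regular at the origin describe, at each radius, a simple curve in the phase plane, and their action is an area swept by this curve. Since the flow preserves areas, we can select solutions on large balls, with a given number of nodes, whose energy is bounded independently of the radius. This step does not see the behaviour of $g$ at infinity. Subcriticality enters only afterwards, in a one-dimensional inequality which converts the energy bound into an $L^\infty$ bound.

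\medskip
We come to the precise statements. Throughout, we assume that
\begin{enumerate}[label=($\Phi$),ref=$\Phi$]
\item\label{Phi} $\Phi\in C^1(\R)$ is even and strictly convex, $\Phi(0)=0$, and $\Phi(t)/t\to+\infty$ as $t\to+\infty$.
\end{enumerate}
Thus $a=\Phi'$ is an odd increasing homeomorphism of $\R$. We let $\F_{p,q}$ be the class of those $\Phi$ which satisfy \eqref{Phi} and, for some $c,C>0$,
\[
c\min\{t^p,t^q\}\le\Phi(t)\le C\min\{t^p,t^q\}\qquad\hbox{for all }t\ge0.
\]
This is the class considered in \cite{ADP}, with \eqref{AR} left out. We set $\tau^*=N\tau/(N-\tau)$ if $\tau<N$, and $\tau^*=+\infty$ otherwise.

\begin{definition}
A \emph{radial solution} of \eqref{eqg} is a function $u\in C^1([0,\infty))$ such that $a(u')\in C^1((0,\infty))$ and
\begin{equation}\label{ode}
\big(r^{N-1}a(u')\big)'+r^{N-1}g(u)=0,\qquad u'(0)=0,
\end{equation}
which tends to $0$ at infinity and has finite energy, that is, $\int_0^\infty r^{N-1}u'a(u')\,dr<\infty$. It is \emph{$k$-nodal} if there are $0=t_0<\dots<t_k<t_{k+1}=\infty$ such that $(-1)^ju(t_j)>0$ and $u$ is monotone on $[t_j,t_{j+1})$, for $j=0,\dots,k$.
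\end{definition}

If $u$ is a radial solution, then $u(|x|)$ belongs to $C^1(\RN)$ and solves \eqref{eqg} in the sense of distributions. With $G(t)=\int_0^tg$, its action
\[
I(u)=\int_\RN\big[\Phi(|\n u|)-G(u)\big]\,dx
\]
is an absolutely convergent integral (Lemma \ref{le:id}). A $k$-nodal solution changes sign exactly $k$ times. A $0$-nodal solution is nontrivial, non-negative and non-increasing.

\begin{theorem}\label{main}
Let $N\ge2$, $1<p<q$ and $\alpha,s>1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If
\[
\alpha<s<p^*\qquad\hbox{or}\qquad q^*<s<\alpha,
\]
then, for every $\Phi\in\F_{p,q}$ and every integer $k\ge0$, problem \eqref{P} has a $k$-nodal solution. Moreover, $I$ attains its minimum on the set of nontrivial radial solutions.
\item In every other case there is $\Phi\in\F_{p,q}$ for which \eqref{P} has no nontrivial radial solution. If $s>\max\{q,\alpha\}$, this $\Phi$ can be taken to satisfy \eqref{AR} as well.
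\end{enumerate}
\end{theorem}

\begin{remark}
Of the conditions \eqref{old} and \eqref{AR}, only $\alpha<s<p^*$ is left, and the bound $s<p^*$ cannot be relaxed, even to $s\le p^*$. The solutions satisfy $u\in L^{\min\{\alpha,s\}}\cap L^\infty$ and $\n u\in L^q\cap L^\infty$. Hence, under \eqref{old}, they belong to the space $\mathcal W$ described in \cite[Section 2]{ADP}.
\end{remark}

Part (i) is a special case of a result for \eqref{eqg}. Let $\Psi$ be a convex function on $[0,\infty)$ which vanishes at $0$ and is positive elsewhere. For $D\ge0$ put
\[
\Lambda_\Psi(D)=\left(\int_0^{\Psi^{-1}(D)}\Big(\frac{t}{\Psi(t)}\Big)^{\frac1{N-1}}dt\right)^{\frac{N-1}N}.
\]
When it is finite, $\Lambda_\Psi$ is the inverse of Cianchi's optimal Sobolev conjugate of $\Psi$, see \cite{C1,C2}. It is then concave, being a composition of non-decreasing concave functions, and therefore subadditive. We write $\Lambda=\Lambda_\Phi$ and $\hat\Lambda=\Lambda_{\hat\Phi}$, where $\hat\Phi(t)=\max\{\Phi(t),\Phi(1)t\}$. The function $\hat\Lambda$ is always finite, and $\hat\Phi=\Phi$ on $[1,\infty)$.

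Let $g\in C(\R)$, with $g(0)=0$, be such that
\begin{enumerate}[label=(g\arabic*),ref=g\arabic*]
\item\label{g1} one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item there is $\delta>0$ such that $G(t)<0$ for $0<|t|\le\delta$;
\item $\Lambda$ is finite and $\Lambda(G^+(t))=o(|t|)$ as $t\to0$;
\end{enumerate}
\item\label{g2} $\sup_{t>0}G(t)>0$ and $\sup_{t<0}G(t)>0$;
\item\label{g3} $\displaystyle\liminf_{t\to+\infty}\frac{\hat\Lambda(G^+(t))}{|t|}=\liminf_{t\to-\infty}\frac{\hat\Lambda(G^+(t))}{|t|}=0$.
\end{enumerate}

\begin{theorem}\label{general}
Let $N\ge2$ and assume \eqref{Phi} and \eqref{g1}--\eqref{g3}. Then \eqref{eqg} has a $k$-nodal solution for every integer $k\ge0$.
\end{theorem}

\begin{remark}\label{re:growth}
If $\Phi(t)\ge ct^p$ for $t\ge1$, direct integration gives
\[
\hat\Lambda(D)\le
\begin{cases}
C(1+D^{1/p^*})&\hbox{if }p<N,\\
C(1+\log(1+D))^{(N-1)/N}&\hbox{if }p=N,\\
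C&\hbox{if }p>N.
\end{cases}
\]
So \eqref{g3} holds for $p<N$ as soon as $\liminf_{t\to\pm\infty}G^+(t)/|t|^{p^*}=0$, it allows subcritical Trudinger--Moser growth for $p=N$, and it is automatic for $p>N$. Likewise, if $q<N$ and $\Phi(t)\ge ct^q$ on $[0,1]$, then $\Lambda(D)\le CD^{1/q^*}$ for small $D$, and \eqref{g1}{\rm(b)} holds if $G^+(t)=o(|t|^{q^*})$ as $t\to0$.
\end{remark}

\begin{remark}
Theorem \ref{general} needs no $\Delta_2$ condition and no upper bound on $\Phi$. For $k=0$ only the values of $g$ on $[0,\infty)$ matter, as one sees by taking the odd extension. Condition \eqref{g2} is necessary for a radial solution to change sign, by \eqref{crit} below. To our knowledge, the theorem is new even for the Laplacian. On the other hand, we say nothing about non-radial solutions. Also, Theorem \ref{main}{\rm(ii)} concerns the class $\F_{p,q}$: it does not exclude solutions, outside the stated range, for a particular $\Phi$.
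\end{remark}

Section \ref{se:setting} sets up the radial problem and its regularization, and contains the a priori estimates. In Section \ref{se:exist} we prove the area estimate, Theorem \ref{general} and the first part of Theorem \ref{main}. The second part is proved in Section \ref{se:opt}.

\subsection*{Notation}
\begin{itemize}
\item $b=a^{-1}$ and $B(y)=\int_0^yb$, so that $B(a(t))=ta(t)-\Phi(t)$. Both $B(a(t))$ and $\Phi(t)$ lie between $0$ and $ta(t)$.
\item $\la f\ra=\int_0^\infty r^{N-1}f(r)\,dr$.
\item $t^+=\max\{t,0\}$; $|A|$ is the measure of the set $A$ and $\one_A$ is its characteristic function.
\end{itemize}

\section{The radial setting}\label{se:setting}

To a solution of \eqref{ode} we attach the function $E=B(a(u'))+G(u)$. Since $B$ and $a(u')$ are of class $C^1$, we have for $r>0$
\begin{align}
E'&=-\frac{N-1}{r}\,u'a(u'),\label{diss}\\
(r^NE)'&=r^{N-1}\big[u'a(u')-N\big(\Phi(u')-G(u)\big)\big].\label{poho}
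\end{align}

\begin{lemma}\label{le:id}
Let $u$ be a radial solution. Then $u'$ and $E$ tend to $0$ at infinity, and $E\ge0$. If $F$ is non-decreasing, Lipschitz and piecewise $C^1$ on $[0,\infty)$, with $F(0)=0$, then
\begin{equation}\label{FE}
\la F(E)\ra=\frac{N-1}{N}\la F'(E)\,u'a(u')\ra.
\end{equation}
Moreover, $\la\Phi(u')\ra$ and $\la|G(u)|\ra$ are finite, and
\begin{equation}\label{poho2}
\la\Phi(u')-G(u)\ra=\frac1N\la u'a(u')\ra.
\end{equation}
\end{lemma}

\begin{proof}
The function $E$ is non-increasing and $E\ge G(u)\to0$, so $E$ has a finite limit. Hence $|u'|$ has a limit, which is $0$ because $u$ is bounded. Thus $E$ decreases to $0$, and
\[
F(E(r))=(N-1)\int_r^\infty F'(E)\,u'a(u')\,\frac{d\sigma}\sigma .
\]
Tonelli's theorem gives \eqref{FE}. For the rest, take $F(E)=E$ and use the identities $G(u)=E-B(a(u'))$ and $\Phi(u')-G(u)=u'a(u')-E$.
\end{proof}

The next inequality takes the place of the Orlicz--Sobolev embedding. Its first half is a rearrangement argument in the spirit of \cite{C1,C2}.

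\begin{lemma}\label{le:interp}
Let $\Psi$ be $\Phi$ or $\hat\Phi$, let $K,D>0$, and let $v\ge0$ be a measurable function with
\[
\int_0^\infty r^{N-1}\Psi(v)\,dr\le K,\qquad\int_0^\infty\Psi(v)\,\frac{dr}r\le D.
\]
Then $\int_0^\infty v\,dr\le3K^{1/N}\Lambda_\Psi(D)$.
\end{lemma}

\begin{proof}
Put $T=\Psi^{-1}(D)$ and $\nu(t)=|\{v>t\}|$. We have $\int_{\{v>t\}}r^{N-1}dr\ge\nu(t)^N/N$ and $\Psi'(t)\ge\Psi(t)/t$. Therefore
\[
\int_0^\infty\frac{\Psi(t)}t\,\nu(t)^N\,dt\le NK,
\]
and H\"older's inequality gives $\int_0^T\nu\le(NK)^{1/N}\Lambda_\Psi(D)\le2K^{1/N}\Lambda_\Psi(D)$.

By H\"older's inequality again, $\int_0^\infty\Psi(v)\,dr\le K^{1/N}D^{(N-1)/N}$. As $t/\Psi(t)$ is non-increasing,
\[
\int_T^\infty\nu\le\int_{\{v>T\}}v\,dr\le\frac TD\int_0^\infty\Psi(v)\,dr\le K^{1/N}\frac{T}{\Psi(T)^{1/N}}\le K^{1/N}\Lambda_\Psi(D).
\]
Since $\int_0^\infty v=\int_0^\infty\nu$, it suffices to add the two estimates.
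\end{proof}

From here to the end of Section \ref{se:exist} we assume \eqref{g1}--\eqref{g3}. The Cauchy problem for \eqref{ode} may have several solutions, so we regularize it.

By \eqref{g2} and Sard's theorem, $G$ has a regular value $e>0$ which is smaller than both suprema in \eqref{g2}. Let $(\beta_-,\beta_+)$ be the component of $\{G<e\}$ containing $0$. It is bounded, and $g(\beta_-)<0<g(\beta_+)$. We fix a compact interval $J$, containing $[\beta_-,\beta_+]$ in its interior, such that $G>e$ on $J\setminus[\beta_-,\beta_+]$.

Let $M_-<0<M_+$ be such that $J\subset[M_-,M_+]$; these numbers will be chosen in Section \ref{se:exist}. Take a continuous compactly supported $\tilde g$ with
\[
\tilde g=g\ \hbox{ on }[M_-,M_+],\qquad\int_{\R\setminus[M_-,M_+]}|\tilde g|\le1,
\]
and a non-negative $\chi\in C_c^\infty((1,2))$ with integral $1$. For $n\ge1$ define
\begin{align*}
b_n(y)&=\frac{ny^2}{1+ny^2}\int b\Big(\big(1-\tfrac\sigma{3n}\big)y\Big)\chi(\sigma)\,d\sigma,\\
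g_n(\pm t)&=\int\tilde g\Big(\pm\big(t-\tfrac\sigma n\big)^+\Big)\chi(\sigma)\,d\sigma\qquad(t\ge0).
\end{align*}
Let $a_n=b_n^{-1}$. We denote by $\Phi_n,B_n,G_n,\tilde G$ the primitives of $a_n,b_n,g_n,\tilde g$ which vanish at $0$. These functions have the following properties.
\begin{enumerate}[label=(R\arabic*),ref=R\arabic*]
\item\label{R1} $b_n$ is an odd increasing homeomorphism of $\R$, of class $C^1$, with $b_n'(0)=0$, and $b_n\to b$ locally uniformly. Also $|b_n|\le|b|$, so that $B_n\le B$ and $ta_n(t)\ge\Phi(t)$.
\item\label{R2} $g_n\in C_c^\infty(\R)$ vanishes on $[-\frac1n,\frac1n]$, and $g_n\to\tilde g$, $G_n\to\tilde G$ uniformly on $\R$.
\item\label{R3} For $t\in[M_-,M_+]$, the value $g_n(t)$ does not depend on the choice of $M_\pm$ and $\tilde g$, and $G_n(t)\le\max_{0\le\lambda\le1}G(\lambda t)$.
\end{enumerate}
For the regularity in \eqref{R1}, note that the integral defining $b_n$ is smooth for $y\ne0$, and that its derivative is $O(1/|y|)$ near $0$.

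The regularized problem is
\begin{equation}\label{oden}
\big(r^{N-1}a_n(u')\big)'+r^{N-1}g_n(u)=0,\qquad u'(0)=0.
\end{equation}
Its solutions satisfy \eqref{diss} and \eqref{poho} with $a_n,\Phi_n,G_n$ and $E=B_n(a_n(u'))+G_n(u)$. Together with $u(0)=\xi$, problem \eqref{oden} amounts to
\begin{equation}\label{integral}
u(r)=\xi-\int_0^rb_n\Big(\tau^{1-N}\int_0^\tau\sigma^{N-1}g_n(u)\,d\sigma\Big)d\tau .
\end{equation}
By the contraction principle, \eqref{integral} has a unique solution $u_\xi$, which is global since $g_n$ is bounded. As $b_n$ and $g_n$ are $C^1$, the map $\xi\mapsto u_\xi\in C^1([0,R])$ is of class $C^1$ for every $R$.

\begin{lemma}\label{le:shape}
Let $\xi>0$ and let $\rho$ be the $(k+1)$-st zero of $u=u_\xi$. Then $u$ has exactly $k+1$ critical points $0=t_0<\dots<t_k$ in $[0,\rho]$, and $(-1)^ju(t_j)>0$.
\end{lemma}

\begin{proof}
By uniqueness, the zeros of $u$ are simple and $g_n(u(t))\ne0$ at any critical point $t<\rho$. So $u'\ne0$ immediately after $t$, and $G_n(u(r))\le E(r)<E(t)=G_n(u(t))$ for all $r>t$. In particular, $u$ never returns to the value $u(t)$. Since $u(\rho)=0$, this forces $|u|$ to decrease after $t$, and $t$ is a strict local maximum point of $|u|$. Two critical points in the same nodal interval would have a local minimum of $|u|$ between them. Hence each nodal interval contains exactly one.
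\end{proof}

In the next lemma we allow $n=\infty$, with $a_\infty=a$ and $g_\infty=g$.

\begin{lemma}\label{le:apriori}
Let $K>0$. There are $\delta_0>0$ and, for each $\eta>0$, numbers $r(\eta)$ and $n(\eta)$, all independent of $M_\pm$, with the following property. Let $u$ be either a solution of \eqref{oden} which vanishes at some $\rho<\infty$, or a radial solution of \eqref{eqg}, in which case $n=\rho=\infty$. Suppose that $\int_0^\rho r^{N-1}u'a_n(u')\,dr\le K$. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item if $n\ge n(\eta)$, then $|u(r)|\le\eta$ for $r(\eta)\le r<\rho$;
\item if $n\ge n(1)$, $t<\rho$, $u'(t)=0$ and $u(t)\ne0$, then
\[
\delta_0\le|u(t)|\le1+r(1)+3K^{1/N}\hat\Lambda\big(G_n(u(t))\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both situations $E(\rho)\ge0$, so $E\ge0$ on $[0,\rho)$. By \eqref{R1}, we also have $\int_0^\rho r^{N-1}\Phi(u')\,dr\le K$.

(i) Assume \eqref{g1}(a); we may suppose $\eta\le\delta$. Since $[-\delta,\delta]\subset J$, there is $c>0$ such that $G_n(\tau)\le-c$ for $\eta/2\le|\tau|\le\eta$ and $n$ large. Wherever $\eta/2\le|u|\le\eta$ we have
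\[
B(a_n(u'))\ge B_n(a_n(u'))=E-G_n(u)\ge c,
\]
and so $|a_n(u')|\ge c'$, with $c'>0$ depending only on $c$ and $B$. If $|u(r)|>\eta$, then $|u|$ goes from $\eta$ to $\eta/2$ somewhere in $(r,\rho)$. This gives $K\ge r^{N-1}c'\eta/2$, which bounds $r$.

Assume \eqref{g1}(b). Lemma \ref{le:interp}, applied to $v=|u'|\one_{(r,\rho)}$ with $D=K/r^N$, gives $|u(r)|\le3K^{1/N}\Lambda(K/r^N)$. The right-hand side tends to $0$ as $r\to\infty$.

(ii) By \eqref{diss},
\begin{equation}\label{crit}
G_n(u(t))=E(t)\ge\int_t^\rho\Phi(u')\,\frac{dr}r>0.
\end{equation}
Under \eqref{g1}(a), $G_n\le0$ on $[-\delta,\delta]$ by \eqref{R3}, so $|u(t)|>\delta$. Under \eqref{g1}(b), if $u(t)\in J$, then Lemma \ref{le:interp}, \eqref{crit} and \eqref{R3} give
\[
|u(t)|\le\int_t^\rho|u'|\,dr\le3K^{1/N}\max_{|\tau|\le|u(t)|}\Lambda(G^+(\tau)),
\]
which is impossible if $|u(t)|$ is small. This proves the lower bound.

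For the upper bound, let $v=|u'|$ at the points of $(t,\rho)$ where $|u'|>1$, and $v=0$ elsewhere. By (i), $|u(t)|\le1+r(1)+\int_0^\infty v$. As $\hat\Phi(v)\le\Phi(u')\one_{(t,\rho)}$, we conclude by \eqref{crit} and Lemma \ref{le:interp} with $\Psi=\hat\Phi$.
\end{proof}

\section{Existence and multiplicity of solutions}\label{se:exist}

We fix an integer $k\ge0$. In terms of $y=a_n(u')$, the equation in \eqref{oden} becomes
\begin{equation}\label{sys}
u'=b_n(y),\qquad y'=-\frac{N-1}{r}\,y-g_n(u).
\end{equation}
Consider the compact set
\[
\D_n=\{(u,y)\in J\times\R\mid B_n(y)+G_n(u)\le e\}.
\]
By \eqref{R3}, it does not depend on $M_\pm$. For $n$ large, $G_n>e$ at the endpoints of $J$. So $\D_n$ is forward invariant for \eqref{sys}, and $E=e$ on its boundary. Moreover, there is $Y$ such that $|y|\le Y$ on $\D_n$ for all large $n$.

The following is a qualitative form of the rotation lemmas used in shooting arguments, see for instance \cite{CDGM}.

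\begin{lemma}\label{le:rot}
There is $R_0>0$, independent of $M_\pm$, such that, for all large $n$, every solution of \eqref{sys} with $(u,y)(R_0)\in\partial\D_n$ has at least $k+1$ zeros in $(R_0,2R_0)$.
\end{lemma}

\begin{proof}
These solutions stay in $\D_n$, so the statement does not involve $M_\pm$. If it is false, for each integer $j$ there are $n_j\ge j$ and a solution $(u_j,y_j)$, lying on $\partial\D_{n_j}$ at $r=j$, such that $u_j$ has at most $k$ zeros in $(j,2j)$. By Ascoli's theorem, a subsequence of $(u_j,y_j)(j+\cdot)$ converges locally uniformly on $[0,\infty)$ to a solution of
\[
u'=b(y),\qquad y'=-g(u),
\]
with $u\in J$ and $B(y)+G(u)\equiv e$.

Where $y=0$, we have $u=\beta_\pm$ and $y'\ne0$. So the zeros of $y$ are isolated, and between two consecutive ones $u$ moves from one of the points $\beta_\pm$ to the other. Suppose that $y$ has finitely many zeros. Then $u$ is eventually monotone and has a limit $\ell$. Hence $|y|$ has a limit too, which is $0$ since $u$ is bounded. But then $\ell=\beta_\pm$ and $y'\to-g(\ell)\ne0$, which is absurd.

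Thus $u$ changes sign infinitely many times, and $u_j$ has more than $k$ zeros in $(j,2j)$ for large $j$. This is a contradiction.
\end{proof}

We come to the main step. It relies on the classical relation between action and area for Hamiltonian flows. The last part of the proof is a geometric version of the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}, with the radius of the ball as the parameter.

\begin{proposition}\label{pr:area}
There is $K>0$, independent of $M_\pm$, such that for every large $n$ one can find $\xi>0$ and $\rho\in(n,2n)$ for which $\rho$ is the $(k+1)$-st zero of $u_\xi$ and
\[
\int_0^\rho r^{N-1}u_\xi'\,a_n(u_\xi')\,dr\le K.
\]
\end{proposition}

\begin{proof}
{\it Step 1: the flow.} With $w=r^{N-1}y$, system \eqref{sys} reads
\[
u'=b_n(r^{1-N}w),\qquad w'=-r^{N-1}g_n(u).
\]
This vector field is $C^1$ and divergence free, and its solutions exist for all $r>0$. We use the coordinates
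\[
u=\sqrt{2h}\,\cos\theta,\qquad w=-\sqrt{2h}\,\sin\theta,\qquad(\theta,h)\in X=\R\times[0,\infty),
\]
in which
\begin{equation}\label{form}
w\,du=h\,d\theta+\tfrac12\,d(uw).
\end{equation}
The flow from time $r'$ to time $r$ lifts to an area preserving $C^1$ diffeomorphism $\T_{r,r'}$ of $\{h>0\}$. Since $b_n'(0)=g_n'(0)=0$, we have $\theta'=o(1)$ and $h'=o(h)$ as $h\to0$, uniformly for $r$ in compact subsets of $(0,\infty)$. So $\T_{r,r'}$ extends to a homeomorphism of $X$ which fixes each point of $\{h=0\}$.

The zeros of $u$ correspond to the half-lines $\theta=\theta_j=(j+\frac12)\pi$, $h>0$, with $j\in\mathbb Z$. On them
\begin{equation}\label{cross}
\theta'=\frac{w\,u'}{2h}=\partial_hH(r,h)>0,\qquad\hbox{where }H(r,h)=r^{N-1}B_n\big(r^{1-N}\sqrt{2h}\big).
\end{equation}
Hence a trajectory meets each half-line at most once, and crosses it from left to right. At such a crossing $H=r^{N-1}E$.

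For $\xi>0$, let $\gamma_r(\xi)=(\theta(r,\xi),h(r,\xi))$ represent $u_\xi$, with $\theta(0,\xi)=0$, and set $\gamma_r(0)=(0,0)$. By \eqref{R2}, $\gamma_r(\xi)=(0,\xi^2/2)$ for $\xi\le1/n$. For $r>0$ the curve $\gamma_r$ is $C^1$, and it is injective by uniqueness. It lies in $\{\theta>-\pi/2\}$, and $\gamma_r=\T_{r,r'}\circ\gamma_{r'}$. Moreover, $\theta(r,\xi)=\theta_k$ if and only if $r$ is the $(k+1)$-st zero of $u_\xi$.

Define
\[
S(R,\xi)=\int_0^Rr^{N-1}\big[\Phi_n(u_\xi')-G_n(u_\xi)\big]\,dr.
\]
Then $S(R,0)=0$, and the equation gives $\partial_\xi S=w(R)\,\partial_\xi u_\xi(R)$. By \eqref{form},
\begin{equation}\label{action}
S(R,\xi)=\int_{\gamma_R|_{[0,\xi]}}h\,d\theta\qquad\hbox{whenever }u_\xi(R)=0.
\end{equation}

\smallskip
{\it Step 2: a Jordan domain of bounded area.} Let $R_1=2R_0$. For $\xi=0$, the point $(u_\xi,a_n(u_\xi'))(R_0)$ is interior to $\D_n$. For $\xi$ large, $u_\xi$ is constant and this point is outside $\D_n$. Let $\xi^*$ be the first $\xi>0$ for which it lies on $\partial\D_n$. By the invariance of $\D_n$,
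\[
h(R_1,\xi)\le h_*:=\tfrac12\Big(\max_{t\in J}t^2+R_1^{2N-2}Y^2\Big)\qquad\hbox{for }0\le\xi\le\xi^*.
\]
By Lemma \ref{le:rot}, $\theta(R_1,\xi^*)>\theta_k$. Let $\xi_1<\xi^*$ be the first $\xi>0$ with $\theta(R_1,\xi)=\theta_k$, and put $P=(\theta_k,0)$.

The arc $\gamma_{R_1}([0,\xi_1])$, the vertical segment $V$ from $\gamma_{R_1}(\xi_1)$ to $P$ and the segment $L=[0,\theta_k]\times\{0\}$ form a Jordan curve. It is contained in the rectangle $[-\pi/2,\theta_k]\times[0,h_*]$. So its interior $\Omega$ satisfies
\[
|\Omega|\le A:=(k+1)\pi h_*,
\]
and $A$ depends neither on $n$ nor on $M_\pm$. Near $P$ the curve consists only of $V$ and $L$. Therefore $\Omega$ contains all the points with $\theta<\theta_k$ and $h>0$ which are close enough to $P$.

\smallskip
{\it Step 3: a bound on the action.} Let $R>R_1$. Then $\Omega_R=\T_{R,R_1}(\Omega)$ is a Jordan domain of area $|\Omega|$, and its boundary is
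\[
\gamma_R([0,\xi_1])\cup\T_{R,R_1}(V)\cup L.
\]
By \eqref{cross}, $\T_{R,R_1}(V)\setminus\{P\}$ lies in $\{\theta>\theta_k\}$. In particular $\theta(R,\xi_1)>\theta_k$, so the arc $\gamma_R([0,\xi_1])$ meets the line $\theta=\theta_k$. Let
\[
\gamma_R(\xi_R)=(\theta_k,h_R),\qquad h_R>0,
\]
be the \emph{lowest} point of intersection.

The open segment $\Sigma_R=\{\theta_k\}\times(0,h_R)$ does not meet $\partial\Omega_R$. Its points near $P$ are sent by $\T_{R_1,R}$ to points near $P$ with $h>0$ and, by \eqref{cross}, with $\theta<\theta_k$. These belong to $\Omega$. As $\Sigma_R$ is connected, we get
\begin{equation}\label{inside}
\Sigma_R\subset\Omega_R .
\end{equation}
It follows that $\gamma_R([0,\xi_R])\cup\Sigma_R\cup L$ is a piecewise $C^1$ Jordan curve in $\overline{\Omega_R}$, and so its interior is contained in $\Omega_R$. The form $h\,d\theta$ vanishes along $\Sigma_R$ and $L$. By \eqref{action} and Green's formula,
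\begin{equation}\label{Sbound}
|S(R,\xi_R)|\le|\Omega_R|\le A\qquad\hbox{for every }R>R_1.
\end{equation}

\smallskip
{\it Step 4: the choice of the radius.} For $R>R_1$ and $h>0$, let $\Theta(R,h)=\T_{R_1,R}(\theta_k,h)$. This $C^1$ map is injective, because no trajectory meets the half-line $\theta=\theta_k$ twice. Let $Z=(\theta',h')$ denote the vector field of the system. Then
\[
\partial_R\Theta=-D\T_{R_1,R}\,Z,\qquad\partial_h\Theta=D\T_{R_1,R}\,(0,1),\qquad\det D\T_{R_1,R}=1,
\]
so $|\det D\Theta|=\partial_hH(R,h)$ by \eqref{cross}.

Let $n\ge R_1$, and consider the open set
\[
U=\{(R,h)\mid n<R<2n,\ h>0,\ R\,H(R,h)<2A\}.
\]
Since $H(R,\cdot)$ increases from $0$ to $+\infty$,
\[
|\Theta(U)|=\int_n^{2n}\frac{2A}{R}\,dR=2A\log2>|\Omega|.
\]
If we had $R\,H(R,h_R)\ge2A$ for all $R\in(n,2n)$, then $h<h_R$ on $U$, and \eqref{inside} would give $\Theta(U)\subset\Omega$. Hence there is $\rho\in(n,2n)$ with $\rho H(\rho,h_\rho)<2A$.

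Take $\xi=\xi_\rho$. Then $\rho$ is the $(k+1)$-st zero of $u_\xi$, and $\rho^NE(\rho)<2A$. Integrating \eqref{poho} and using \eqref{Sbound}, we obtain
\[
\int_0^\rho r^{N-1}u_\xi'\,a_n(u_\xi')\,dr=N\,S(\rho,\xi)+\rho^NE(\rho)\le(N+2)A=:K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $K$ be given by Proposition \ref{pr:area}, and $\delta_0$, $r(\eta)$ by Lemma \ref{le:apriori}. None of them depends on $M_\pm$. By \eqref{g3} and the subadditivity of $\hat\Lambda$, we can now choose $M_\pm$, with $J\subset[M_-,M_+]$, so that
\begin{equation}\label{M}
1+r(1)+3K^{1/N}\hat\Lambda\big(G^+(M_\pm)+2\big)<|M_\pm|.
\end{equation}
For $n$ large, let $u_n$ and $\rho_n\in(n,2n)$ be the solution and the radius given by Proposition \ref{pr:area}. Let $0=t^n_0<\dots<t^n_k$ be the critical points given by Lemma \ref{le:shape}.

We claim that $M_-<u_n<M_+$ on $[0,\rho_n]$ for $n$ large. Indeed, if $u_n(t^n_j)\ge M_+$, then by \eqref{R2}
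\[
G_n(u_n(t^n_j))\le\tilde G(u_n(t^n_j))+1\le G(M_+)+2,
\]
and Lemma \ref{le:apriori}(ii) contradicts \eqref{M}. The same argument applies to $M_-$.

By \eqref{integral}, the derivatives $u_n'$ are locally uniformly bounded. So a subsequence of $\{u_n\}_n$ converges locally uniformly on $[0,\infty)$ to a function $u$ with values in $[M_-,M_+]$, where $\tilde g=g$. Using \eqref{integral} again, we see that $a_n(u_n')$ and $u_n'$ converge locally uniformly, and that $u$ solves \eqref{ode}. By Fatou's lemma, $\la u'a(u')\ra\le K$. By Lemma \ref{le:apriori}(i), $u(r)\to0$ as $r\to\infty$. Thus $u$ is a radial solution.

Finally, Lemma \ref{le:apriori} gives $(-1)^ju_n(t^n_j)\ge\delta_0$ and $t^n_j\le r(\delta_0/2)$ for $n$ large. Up to a subsequence, $t^n_j\to t_j$ and $(-1)^ju(t_j)\ge\delta_0$. Consequently $0=t_0<\dots<t_k$. Each $u_n$ is monotone on the intervals $[t^n_j,t^n_{j+1}]$ and on $[t^n_k,\rho_n]$. Hence $u$ is monotone on the intervals $[t_j,t_{j+1}]$ and on $[t_k,\infty)$, that is, $u$ is $k$-nodal.
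\end{proof}

\subsection{Ground state among radial solutions}

Let $\mathcal S$ be the set of nontrivial radial solutions of \eqref{eqg}. It is not empty, by Theorem \ref{general}.

\begin{theorem}\label{ground}
Assume \eqref{Phi}, \eqref{g1}, \eqref{g2} and $\hat\Lambda(G^+(t))=o(|t|)$ as $|t|\to\infty$. Then $I$ attains a positive minimum on $\mathcal S$.
\end{theorem}

\begin{proof}
By \eqref{poho2}, $I(u)=\frac1N|S^{N-1}|\la u'a(u')\ra>0$ on $\mathcal S$. So a minimizing sequence $\{u_m\}_m$ satisfies $\la u_m'a(u_m')\ra\le K$ for some $K$. We apply Lemma \ref{le:apriori}, with $n=\infty$, at a maximum point $t_m$ of $|u_m|$. Thanks to the growth assumption, we get $\delta_0\le|u_m(t_m)|\le C$, and also $t_m\le r(\delta_0/2)$. As in the previous proof, a subsequence converges in $C^1_{\rm loc}([0,\infty))$ to a radial solution $u$, and $\max|u|\ge\delta_0$. By Fatou's lemma, $I(u)\le\inf_{\mathcal S}I$.
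\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Here $G(t)=|t|^s/s-|t|^\alpha/\alpha$.

If $\alpha<s<p^*$, then \eqref{g1}(a) and \eqref{g2} are clear, and $\hat\Lambda(G^+(t))=o(|t|)$ at infinity by Remark \ref{re:growth}.

If $q^*<s<\alpha$, then $q<N$ and \eqref{g1}(b) holds by the same remark. Moreover $G(t)>0$ for small $t\ne0$, and $G^+$ is bounded.

In both cases Theorems \ref{general} and \ref{ground} apply.
\end{proof}

\section{Optimality of the range of exponents}\label{se:opt}

In this section $g(t)=|t|^{s-2}t-|t|^{\alpha-2}t$. For a radial solution $u$ we write $v=|u'|$.

\begin{lemma}\label{le:nehari}
Let $\alpha\ne s$ and let $u$ be a radial solution of \eqref{P}. Then $\la|u|^\alpha\ra$ and $\la|u|^s\ra$ are finite, and
\begin{equation}\label{key}
\Big(\frac1\alpha-\frac1s\Big)\la|u|^\alpha\ra=\Big\la\Big(\frac1N+\frac1s\Big)va(v)-\Phi(v)\Big\ra .
\end{equation}
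If $\alpha<s$, then for every $\eta\in(0,1)$
\begin{equation}\label{tail}
\la va(v)\one_{\{|u|<\eta\}}\ra\le\eta\,\la|u|^{s-1}\one_{\{|u|>1\}}\ra .
\end{equation}
\end{lemma}

\begin{proof}
Near $0$, $|G(t)|$ is comparable with $|t|^{\min\{\alpha,s\}}$. So the finiteness follows from Lemma \ref{le:id}.

Let $\psi_\eta(t)=\max\{-\eta,\min\{t,\eta\}\}$ and $0<\sigma<\eta\le\infty$. We multiply \eqref{ode} by $\psi_\eta(u)-\psi_\sigma(u)$, which has compact support, integrate, and let $\sigma\to0$. This gives
\[
\la va(v)\one_{\{|u|<\eta\}}\ra=\la g(u)\psi_\eta(u)\ra .
\]
For $\eta=\infty$ we obtain $\la va(v)\ra=\la|u|^s\ra-\la|u|^\alpha\ra$, which together with \eqref{poho2} yields \eqref{key}. If $\alpha<s$, then $g(t)\psi_\eta(t)\le0$ for $|t|\le1$, and \eqref{tail} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
If $\alpha=s$, then $g=0$, and $u=0$ is the only radial solution, whatever $\Phi$ is. Two cases remain.

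\smallskip
{\it Case 1: $s<\alpha$ and $s\le q^*$.} Then $\frac1N+\frac1s\ge\frac1q$. Define $T>0$ by $(1-\frac1q)T^q=1$, and set
\[
a(t)=t^{q-1}\ \hbox{ for }0\le t\le T,\qquad a(t)=T^{q-p}t^{p-1}\ \hbox{ for }t\ge T.
\]
The corresponding $\Phi$ is in $\F_{p,q}$. Let $u$ be a radial solution. Since $tg(t)<0$ for $|t|>1$, equation \eqref{ode} shows that $|u|$ cannot have a maximum larger than $1$. On $[-1,1]$ we have $0\le G\le1$, so
\[
B(a(v))=E-G(u)\le G(u(0))\le1=B(a(T)).
\]
Thus $v\le T$, and the right-hand side of \eqref{key} equals $(\frac1N+\frac1s-\frac1q)\la v^q\ra\ge0$. The left-hand side is negative unless $u=0$.

\smallskip
{\it Case 2: $\alpha<s$, $p<N$ and $s\ge p^*$.} Then $\frac1N+\frac1s\le\frac1p$. Put $\kappa=1-\frac1s$ and fix $m\in(1,p)$ with $m\ge p\kappa$. For $\eps\in(0,1)$, set
\[
a(t)=t^{p-1}+t^{m-1}\ \hbox{ for }t\ge\eps,\qquad a(t)=a(\eps)\,(t/\eps)^{q-1}\ \hbox{ for }0\le t\le\eps.
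\]
Again $\Phi\in\F_{p,q}$. The function $a(t)/t^{m-1}$ is non-decreasing and $a(t)/t^{q-1}$ is non-increasing, so
\begin{equation}\label{index}
m\,\Phi(t)\le ta(t)\le q\,\Phi(t).
\end{equation}
In particular, \eqref{AR} holds when $s>q$. We show that there is no nontrivial radial solution if $\eps$ is small. Below, $C$ denotes constants depending only on $N,p,m,\alpha,s$.

Let $u$ be a radial solution, and set
\[
W=\la|u|^\alpha\ra+\la v^m\one_{\{v\ge\eps\}}\ra,
\]
which is finite. For $t\ge\eps$ we have $\Phi(t)\ge t^p/p+t^m/m-\eps a(\eps)$. Hence, for all $t\ge0$,
\[
\frac1p\,ta(t)-\Phi(t)\le\min\{ta(t),\eps a(\eps)\}-\Big(\frac1m-\frac1p\Big)t^m\one_{\{t\ge\eps\}}.
\]
We insert this in \eqref{key}, split the integral according to whether $|u|<\eta$ or $|u|\ge\eta$, and use \eqref{tail}. For every $\eta\in(0,1)$, we find
\begin{equation}\label{W}
W\le C\la\min\{va(v),\eps a(\eps)\}\ra\le C\eta\,\la|u|^{s-1}\one_{\{|u|>1\}}\ra+C\eps a(\eps)\eta^{-\alpha}W.
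\end{equation}

We claim that
\begin{equation}\label{claim}
\la|u|^{s-1}\one_{\{|u|>1\}}\ra\le CW.
\end{equation}
Let $F(E)=(E^\kappa-3^\kappa)^+$. Since $F(G^+(t))$ behaves like $|t|^{s-1}$ at infinity, and $G^+(u)\le E$, we have
\[
|u|^{s-1}\one_{\{|u|>1\}}\le C\big(F(E)+|u|^\alpha\big).
\]
In view of \eqref{FE}, it is enough to estimate $F'(E)\,va(v)$ on the set $\{E>3\}$. There, by \eqref{index} and since $G\ge-1$,
\[
\Big(1-\frac1m\Big)va(v)\le B(a(v))\le E+1\le2E,
\]
and therefore $F'(E)\,va(v)\le C(va(v))^\kappa$. If $v\ge1$, then $(va(v))^\kappa\le(2v^p)^\kappa\le2v^m$. If $v<1$, then $B(a(v))\le va(v)\le2$, so $G(u)>1$. This implies $|u|>1$, and $(va(v))^\kappa\le2|u|^\alpha$. Thus $\la F(E)\ra\le CW$, and \eqref{claim} is proved.

From \eqref{W} and \eqref{claim},
\[
W\le C\big(\eta+(\eps^p+\eps^m)\eta^{-\alpha}\big)W.
\]
Choosing first $\eta$ and then $\eps$ small, independently of $u$, we obtain $W=0$, that is, $u=0$.
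\end{proof}

\end{document}
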